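# Runaway and Lévy motion of the Bose polaron in a quantum fluid of light

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine the long-time quantum dynamics of an impurity in a coherently driven, lossy polariton fluid. Semiclassical theory predicts that the impurity either stops or reaches a terminal velocity. For an impurity of finite size we find a sharp detuning threshold, valid in the Bogoliubov-Fröhlich model at any coupling, mass ratio and dimension. Above it, a fast impurity accelerates forever, with a speed growing as $t^{1/3}$. Below it, no such runaway occurs. For a weakly coupled point impurity in one dimension, we obtain the terminal velocity at large mass $M$ in closed form and show that its lifetime grows only as $M^3$. At any finite mass the point impurity has a unique steady state, with a $|p|^{-3}$ momentum tail, and spreads according to a Lévy law of index $3/2$.**

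## 1 Introduction

Light exerts both a mean force and a fluctuating force on matter, because momentum is exchanged one photon at a time. In laser cooling and in cavity optomechanics, the final state of a particle is decided by the two together, and it depends strongly on the laser detuning.

In a semiconductor microcavity, photons mix with excitons and form a quantum fluid of polaritons [1]. The flow of this fluid past a fixed obstacle can be nearly frictionless [2], with a residual drag due to losses [3]. Van Regemortel and Wouters showed that the drag can also be negative [4]. For a point defect in two dimensions they derived the threshold of this effect and computed numerically the velocity at which the force vanishes.

Vashisht, Richard and Minguzzi [5] treated a mobile impurity of finite mass, that is, a Bose polaron. Using a weak-coupling mean-field theory without noise, they found numerically that in one dimension it either stops or accelerates to a terminal velocity. They left open the dynamics beyond the semiclassical and weak-coupling approximations. Self-propulsion has since been studied in other quantum systems [6,7]. The closest work is that of Romano and Gambassi [8] on a polaron with a modulated coupling. It includes Gaussian noise and leading quantum corrections at second order in the coupling, and it leaves open the effect of these corrections at long times.

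In this work we keep the full quantum noise and recoil. Our main result concerns an impurity of finite size, such as the droplets proposed in [5], and requires neither approximation. We show that the golden rule becomes exact at high momentum, with an error that is integrable over all times. This gives a threshold for unlimited acceleration and the law of that acceleration. In one dimension the threshold is at zero detuning. We then return to the point impurity of [5] and determine, at weak coupling, what becomes of its terminal velocity.

Section 2 introduces the model and Sec. 3 derives the dynamical equations. The results are presented in Sec. 4, and their limitations in Sec. 5. The appendices contain the longer proofs.

## 2 Physical system and model Hamiltonian

We consider polaritons of mass $m$, density $n$, interaction constant $g>0$ and amplitude loss rate $\Gamma>0$ in $d$ dimensions. The pump has frequency $\omega_p$ and wavevector $k_p$. We set $\hbar=1$, $\mu=gn$ and $\int_k=\int d^dk/(2\pi)^d$.

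All velocities are measured relative to the fluid. Since the loss is local and Markovian, $k_p$ then enters only through the detuning $\Delta=\omega_p-k_p^2/2m-\mu$. In estimates we use dimensionless units, and $C$ denotes a constant that may depend on the model parameters.

### 2.1 Bogoliubov approximation

Without the impurity, the fluctuations of the fluid obey the quantum Langevin equation (see e.g. [9])

$$\partial_ta_k=-(\Gamma+i\xi_k)a_k-i\mu\,a^\dagger_{-k}+\sqrt{2\Gamma}\,b_k(t).\tag{1}$$

Here $b_k$ is the vacuum white noise entering through the mirrors, $\epsilon_k=k^2/2m-\Delta$ and $\xi_k=\epsilon_k+\mu$. We assume throughout that the fluid is stable:

$$Q_k=\Gamma^2+\Omega_k^2>0\ \text{ for all }k,\qquad \Omega_k^2=\epsilon_k(\epsilon_k+2\mu).\tag{2}$$

The impurity has mass $M$ and a Gaussian profile of size $\ell$. It couples to the density fluctuation $X_k=a_k+a^\dagger_{-k}$. In the interaction picture with respect to the fluid and its environment,

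$$H(t)=\frac{p^2}{2M}+\lambda X(x,t),\qquad X(x,t)=\int_k e^{-k^2\ell^2/2}e^{ik\cdot x}X_k(t),\tag{3}$$

with $\lambda=g_{\rm IB}\sqrt n$, where $g_{\rm IB}$ is the impurity-polariton coupling. We take $\lambda>0$, since its sign is irrelevant, and write $\rho_k=e^{-k^2\ell^2}$.

For $\ell=0$ this is the Bogoliubov-Fröhlich model of [5]. The terms it omits are suppressed at large $n$ for fixed $\mu$ and $\lambda$, so $\lambda$ need not be small. At $t=0$ the impurity is uncorrelated with the fluid, which is in its Gaussian steady state.

### 2.2 Density fluctuations

Let $Y_k=a_k-a_{-k}^\dagger$. In frequency space, Eq. (1) becomes

$$(\Gamma-i\omega)X+i\epsilon Y=\sqrt{2\Gamma}(b+b^\dagger),\qquad(\Gamma-i\omega)Y+i(\epsilon+2\mu)X=\sqrt{2\Gamma}(b-b^\dagger).$$

Eliminating $Y$ and taking the vacuum average gives the structure factor

$$S(k,\omega)=\frac{2\Gamma[(\omega+\epsilon_k)^2+\Gamma^2]}{|D|^2},\qquad D=(\Gamma-i\omega)^2+\Omega_k^2 .\tag{4}$$

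This holds for real and imaginary $\Omega_k$ alike. Its asymmetry in $\omega$ is analogous to the sideband asymmetry of optomechanics [10].

In the time domain, $\langle X_k(\tau)X_{k'}(0)\rangle=(2\pi)^d\delta(k+k')S_k(\tau)$, where $S_k(-\tau)=S_k(\tau)^*$ and, for $\tau\ge0$,

$$S_k(\tau)=e^{-\Gamma\tau}\Big[\Big(1-\frac{\mu\epsilon_k}{Q_k}\Big)\cos\Omega_k\tau-\Big(i\epsilon_k+\frac{\Gamma\mu\epsilon_k}{Q_k}\Big)\frac{\sin\Omega_k\tau}{\Omega_k}\Big].\tag{5}$$

We use three properties of these functions.

First, the trigonometric factors are entire in $\Omega_k^2$, and $\sup_k|{\rm Im}\,\Omega_k|<\Gamma$. Hence $S_k(\tau)$ and each of its derivatives in $k$ and $\tau>0$ are bounded by a polynomial in $k$ times $e^{-\gamma\tau}$, for some $\gamma>0$.

Second, $S_k(0)$ is real and

$$\partial_\tau S_k(0^+)=-\Gamma-i\epsilon_k .\tag{6}$$

The imaginary part of (6) is the $f$-sum rule.

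Third, let $y_\pm=[(\omega\pm\xi_k)^2+\Gamma^2]^{1/2}$ and $S^{(1)}=2\Gamma/y_-^2$. We have $|D+\mu^2|=y_+y_-$, and $|D|^2=(Q_k-\omega^2)^2+4\Gamma^2\omega^2$ is bounded away from zero. Therefore

$$C^{-1}\le S/S^{(1)}\le C,\qquad |S/S^{(1)}-1|\le C/y_+ .\tag{7}$$

## 3 Quantum dynamical equations

In this section $\ell>0$.

### 3.1 Exact balance equation

Let $A(p)$ be a bounded real function and $\delta_kA=A(p-k)-A(p)$. The Heisenberg equation gives

$$\frac{d\langle A\rangle}{dt}=i\lambda\int_k\rho_k^{1/2}\langle\delta_kA\,e^{ik\cdot x}X_k(t)\rangle .$$

By Wick's theorem, $X_k(t)$ pairs with one vertex of the forward or the backward evolution operator. The remaining vertices rebuild these operators. The two contributions are complex conjugates, so that

$$\frac{d\langle A\rangle}{dt}=2\lambda^2\,{\rm Re}\int_0^t\!d\tau\!\int_k\rho_kS_k(\tau)\big\langle\delta_kA(p(t))\,e^{ik\cdot x(t)}e^{-ik\cdot x(t-\tau)}\big\rangle .\tag{8}$$

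This is exact. Balance equations of this type go back to the theory of lattice polarons [11,12].

Let $U(t,s)$ be the evolution operator, with $s=t-\tau$. A Galilean boost gives

$$e^{ik\cdot x}U(t,s)e^{-ik\cdot x}=e^{i\omega\tau}U_k(t,s),\qquad \omega=\frac{k\cdot p-k^2/2}{M}.\tag{9}$$

Here $U_k$ is generated at time $u$ by $p^2/2M+\lambda X\big(x-k(u-s)/M,u\big)$, and $\omega$ is the energy that the impurity loses in the transition $p\to p-k$. Writing $U_k=U+(U_k-U)$ in (8), we obtain

$$\frac{d\langle A\rangle}{dt}=\langle LA\rangle-\mathcal T+\mathcal R .\tag{10}$$

The first term contains the golden-rule generator

$$LA=\int d^dk\,w(p,k)\,\delta_kA,\qquad w(p,k)=\frac{\lambda^2\rho_k}{(2\pi)^d}S(k,\omega).\tag{11}$$

The transient and memory terms are

$$\begin{aligned}\mathcal T&=2\lambda^2{\rm Re}\int_t^\infty\! d\tau\!\int_k\rho_kS_k(\tau)\langle\delta_kA\,e^{i\omega\tau}\rangle,\\ \mathcal R&=2\lambda^2{\rm Re}\int_0^t\! d\tau\!\int_k\rho_kS_k(\tau)\langle\psi(t)|\delta_kA\,e^{i\omega\tau}(U_k-U)|\psi(s)\rangle ,\end{aligned}\tag{12}$$

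where $\psi$ is the full, purified state. Appendix A shows that, for any bounded function $O(p)$ and any multi-index $\alpha$,

$$\big|\partial_k^\alpha\langle\psi(t)|O\,(U_k-U)|\psi(s)\rangle\big|\le C_\alpha\lambda\|O\|(1+|k|)\,\tau^2(1+\tau)^{2|\alpha|}.\tag{13}$$

The constants $C_\alpha$ are independent of $t$ and of the initial impurity state. They are finite for every $\lambda$ and stay bounded as $\lambda\to0$.

### 3.2 Fast impurity at arbitrary coupling

We take $A_P=\varphi(|p|^3/P^3)$, where $P$ is large and $\varphi$ is smooth with $\varphi'$ compactly supported in $(0,\infty)$. Then $A_P$ is constant for $|p|<2aP$, for some $a>0$.

We first estimate $\mathcal R$ and $\mathcal T$. The region $|p|<aP$ contributes only when $|k|>aP$, and is exponentially small because of $\rho_k$. For $|p|\ge aP$, the function $\delta_kA_P$ and its $k$-derivatives are bounded by $C(1+|k|)/P$. When $P\tau>1$ we integrate by parts four times in $k$, using

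$$e^{ik\cdot p\tau/M}=\frac{M}{i\tau|p|^2}\,p\cdot\nabla_k\,e^{ik\cdot p\tau/M}.$$

This gains a factor $C(1+P\tau)^{-4}$. All functions of $p$ stand to the left of $U_k-U$, so (13) applies to every resulting term. Powers of $1+\tau$ are absorbed by $e^{-\gamma\tau}$, and we find

$$|\mathcal R|\le\frac CP\int_0^\infty\frac{\tau^2\,d\tau}{(1+P\tau)^4}=O(P^{-4}),\qquad |\mathcal T|\le\frac{C}{P^2(1+Pt)^3}+O(P^{-4}).$$

We next evaluate $LA_P$. The mean power received at velocity $v=p/M$ is $\mathcal W=-\int d^dk\,\omega\,w$. We insert $S(k,\omega)=2{\rm Re}\int_0^\infty e^{i\omega\tau}S_k(\tau)d\tau$ and integrate by parts in $\tau$. The boundary term drops out because $S_k(0)$ is real, leaving

$$\mathcal W=2\lambda^2\,{\rm Im}\int_0^\infty h(v\tau,\tau)\,d\tau,\qquad h(y,\tau)=\int_k\rho_k\,\partial_\tau S_k(\tau)\,e^{-ik^2\tau/2M}e^{ik\cdot y}.$$

Smoothness in $k$ gives $|\partial_\tau h|\le C(1+|y|)^{-3}$. Replacing $h(v\tau,\tau)$ by $h(v\tau,0)$ therefore costs $O(v^{-2})$. The function $h(y,0)$ is even in $y$, and its integral along $v$ selects the wavevectors $k_\perp$ orthogonal to $v$. Using (6),

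$$\mathcal W=\frac{G}{|v|}+O(v^{-2}),\qquad G=-\lambda^2\int\frac{d^{d-1}k_\perp}{(2\pi)^{d-1}}\,\rho_{k_\perp}\epsilon_{k_\perp}.\tag{14}$$

The Gaussian integral gives

$$G=\frac{\lambda^2(\Delta-\Delta_c)}{(2\sqrt\pi\,\ell)^{d-1}},\qquad \Delta_c=\frac{d-1}{4m\ell^2}.\tag{15}$$

Finally, (7) implies $\omega^2S\le C(1+k^4)$, so $\int d^dk\,\omega^2w\le C$. As a function of $E=p^2/2M$, $A_P$ has second derivative $O(P^{-4})$. Taylor's formula then gives $LA_P=\mathcal W\,\partial_EA_P+O(P^{-4})$. Collecting terms,

$$\frac{d\langle A_P\rangle}{dt}=\frac{3GM^2}{P^3}\Big\langle\varphi'\Big(\frac{|p|^3}{P^3}\Big)\Big\rangle+O(P^{-4})+O\Big(\frac1{P^2(1+Pt)^3}\Big).\tag{16}$$

Equation (16) holds at every coupling, uniformly in time and in the initial impurity state.

### 3.3 Weak coupling

For any bounded $A$, Eq. (13) gives $|\mathcal R|\le C\lambda^3\|A\|$ and $|\mathcal T|\le C\lambda^2e^{-\gamma t}\|A\|$. We apply this to a solution of the backward equation $\partial_tA=-LA$. The momentum distribution then differs from that of the jump process (11) by at most $C(\lambda^2+\lambda^3t)$ in total variation. This is the weak-coupling limit [13], on the time scale $\lambda^{-2}$. The position follows $\dot x=p/M$ on the length scale $\lambda^{-2}$ (Appendix A).

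In one dimension, (7) bounds the total jump rate uniformly in $p$ and $\ell$. By dominated convergence the process has a limit as $\ell\to0$, given by (11) with $\rho_k=1$. This limit defines the weakly coupled point impurity.

## 4 Results

### 4.1 Runaway of a finite-size polaron

Let $\ell>0$, with $\lambda$, $M$ and $d$ arbitrary. The exact quantum dynamics has two regimes, separated by the detuning $\Delta_c$ of Eq. (15).

**Above threshold, $\Delta>\Delta_c$.** Fix $0<\eta<1$, and let the initial momentum distribution be supported in $\big||p|^3/p_0^3-1\big|\le\eta/2$, with $p_0$ large. Then, for all $t\ge0$,

$$\boxed{\ {\rm Prob}\left(\left|\frac{|p(t)|^3}{p_0^3+3GM^2t}-1\right|<\eta\right)\ge1-\frac{C_\eta}{p_0}\ }\tag{17}$$

where $C_\eta$ is independent of $t$ and $p_0$. The speed thus grows without limit, as $(3Gt/M)^{1/3}$.

**Below threshold, $\Delta<\Delta_c$.** For any initial state with bounded momentum and all large $P$,

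$$\limsup_{t\to\infty}\frac1t\int_0^t{\rm Prob}\big(|p(t')|>P\big)\,dt'\le\frac CP .\tag{18}$$

To prove (17), we set $P(t)^3=p_0^3+3GM^2t$ and $y=|p|^3/P(t)^3$. We choose $0\le\varphi\le1$ equal to one for $|y-1|\le\eta/2$ and to zero for $|y-1|\ge\eta$, with $(1-y)\varphi'(y)\ge0$. Including the time dependence of $P$, the leading term of (16) becomes

$$3GM^2P^{-3}\big\langle(1-y)\varphi'(y)\big\rangle\ge0 .$$

The errors are integrable over all times. Indeed $\int_0^\infty P^{-4}dt=1/(GM^2p_0)$, and the transient integrates to $O(p_0^{-3})$. Since $\langle\varphi\rangle=1$ initially, (17) follows.

To prove (18), we choose a nondecreasing $\varphi$ that vanishes for $y\le1/2$, equals one for $y\ge27$, and has $\varphi'>0$ on $[1,8]$. Since now $G<0$, integrating (16) at fixed $P$ gives

$$\langle A_P\rangle_t+\frac{1}{CP^3}\int_0^t{\rm Prob}(P\le|p|\le2P)\,dt'\le\langle A_P\rangle_0+\frac{Ct}{P^4}+\frac C{P^3}.\tag{19}$$

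We sum over the $O(\ln t)$ shells with radii $2^jP\le3t^{1/3}$. Only a fixed number of them have $\langle A_{2^jP}\rangle_0\ne0$. Their total time-averaged probability is therefore at most $C/P+O(\ln t/t)$. Equation (19) at scale $t^{1/3}$ shows that $|p|>3t^{1/3}$ has probability $O(t^{-1/3})$ up to time $t$. This proves (18).

The mechanism can be read from (14). A fast impurity exchanges energy only with modes nearly orthogonal to its motion. The sum rule (6) fixes the sign of this exchange, and modes with $\epsilon_k<0$ give energy to the impurity. The threshold is consequently independent of $\lambda$, $M$ and $\Gamma$. In one dimension $\Delta_c=0$, so runaway occurs in the whole stable region with a diffusive spectrum. Unlike stochastic acceleration in a classical random potential [14], the growth is asymptotically deterministic and has a threshold.

In the weak-coupling process, runaway above threshold is certain from *any* initial state. For this process the same computation shows that $1-\varphi(y)+C\int_t^\infty P^{-4}dt'$ is a nonnegative supermartingale. Starting from $|p|=p_0$, the probability of ever leaving $|y-1|<\eta$ is thus at most $C_\eta/p_0$. The rate of leaving any ball in momentum space is bounded below, so arbitrarily large $p_0$ are reached with probability one. Hence $|p|^3/t\to3GM^2$ almost surely.

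In one dimension a reversal requires $|k|>|p|$. Its rate is integrable along such a trajectory, so the direction is eventually fixed and

$$x(t)\simeq\pm\frac34\Big(\frac{3\lambda^2\Delta}{M}\Big)^{1/3}t^{4/3}.\tag{20}$$

An impurity initially at rest in the fluid thus escapes against the flow with probability $1/2$.

### 4.2 Drag force and terminal velocity

From now on we consider the weakly coupled point impurity in one dimension. We begin with $M\to\infty$ at fixed $v$, where $w\to\lambda^2S(k,kv)/2\pi$.

The force is $F=-\int kw\,dk$, the one-dimensional version of the integral in [4]. The momentum diffusion coefficient is $\mathcal D=\frac12\int k^2w\,dk$. To express them, let $R=\sqrt{\Gamma^2+\Delta^2-2\mu\Delta}$ and define $\mathcal E(v)\ge R$ by

$$mv^2=(\mathcal E-\Delta+\mu)\,\frac{\mathcal E^2-R^2}{\mathcal E^2-R^2+\Gamma^2}.\tag{21}$$

Stability implies $R>\Delta-\mu$, so the right-hand side increases from zero to infinity and $\mathcal E$ is unique. Appendix B gives

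$$F=-Nv\,(\mathcal E-\Delta),\qquad\mathcal D=N\Big[\mathcal E(\mathcal E-\Delta)+\frac\mu2(\mathcal E+\Delta)\Big],\tag{22}$$

with

$$N=\frac{(2m)^{3/2}\lambda^2\Gamma}{s\,(\mathcal Es^2+\mathcal E^2-R^2)}>0,\qquad s=\sqrt{2(\mathcal E-\Delta+\mu-mv^2)} .$$

At large positive $v$ we recover the known supersonic force $-2m\lambda^2$ [15]. It comes from backscattering, which a finite size suppresses. This is why only the finite-size impurity runs away.

By (22), the drag is negative exactly where $\mathcal E<\Delta$. Such velocities exist if and only if $\Delta>R$, that is, $2\mu\Delta>\Gamma^2$. Setting $\mathcal E=\Delta$ in (21) then gives the unique terminal speed,

$$v_*=c\,\sqrt{1-\frac{\Gamma^2}{2\mu\Delta}},\qquad c=\sqrt{\mu/m}.\tag{23}$$

It is always smaller than $c$.

The finite-mass correction to $F$ is $O(1/M)$, and $k^2w$ is uniformly integrable by (7). The martingale central limit theorem [16] therefore applies near a stable zero of $F$. On times of order $M$, the velocity fluctuations form an Ornstein-Uhlenbeck process of stationary variance $T/M$, with $T=\mathcal D/|F'|$. Around $v=0$, when it is stable, and around $v_*$, we find respectively

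$$T_0=R+\frac\mu2\,\frac{R+\Delta}{R-\Delta},\qquad T_*=\frac{\mu\Delta^2}{2\mu\Delta-\Gamma^2}.\tag{24}$$

The second formula uses $d(mv^2)/d\mathcal E=1$ at $\mathcal E=\Delta$.

These temperatures arise from vacuum noise alone and do not depend on $\lambda$. For $\Gamma=1.5\mu$, $\Delta=2.5\mu$ and $M=10m$, as used in [5], the leading-order expressions give $v_*\approx0.74c$ and a velocity spread of about $0.48c$. Fluctuations are thus comparable to the terminal velocity itself.

### 4.3 Lifetime of the terminal velocity

A Langevin equation with Gaussian noise would give the state $v=v_*$ a Kramers lifetime of order $\exp(M\int_0^{v_*}F\,dv/\mathcal D)$. The quantum lifetime is far shorter at large $M$. By (7), large kicks occur at the rate

$$w\simeq\frac{b}{k^4},\qquad b=\frac{4m_r^2\lambda^2\Gamma}{\pi},\qquad m_r=\frac{mM}{m+M},\tag{25}$$

so a single photon can reverse the motion.

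Let $2\mu\Delta>\Gamma^2$ and let the initial velocity be nonzero. Appendix C shows that, as $M\to\infty$, the speed is close to $v_*$ except for a vanishing fraction of the time. The reversals converge to a Poisson process of rate

$$\nu=\frac{4m^2\lambda^2\Gamma}{3\pi(Mv_*)^3}.\tag{26}$$

On the time scale $1/\nu$ the polaron is therefore a run-and-tumble particle. Escape by one large jump is a known feature of heavy-tailed noise [17]. Here the heavy tail follows from the microscopic model.

### 4.4 Steady state and Lévy motion

We now keep $M$ fixed and arbitrary, and write $r=(M-m)/(M+m)$. The following results, proved in Appendix D, hold for every stable fluid.

The momentum distribution converges to a unique steady state. It is even and has a finite first moment, so on average the polaron moves with the fluid. Its tail is

$${\rm Prob}(|p|>P)\simeq\frac{\mathcal A}{P^2},\qquad\mathcal A=\frac{4m_r^2\Gamma}{\pi M(1-|r|^3)}.\tag{27}$$

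This is the integrated form of a density $\mathcal A/|p|^3$, so the mean kinetic energy diverges logarithmically. The amplitude is independent of the coupling, the interaction and the detuning. Losses are known to generate $k^{-4}$ tails in one-dimensional gases [18]. Here such a tail feeds the impurity, which then slows down at a rate proportional to $1/|p|$.

The displacement grows as $t^{2/3}$ and has a symmetric stable limit law:

$$\lim_{t\to\infty}\big\langle e^{iq\,x(t)/t^{2/3}}\big\rangle=e^{-K|q|^{3/2}},\qquad K=\frac{8\sqrt2}{3\sqrt\pi}\,\frac{m_r^2\Gamma}{\lambda M^3}\big\langle|Z|^{3/2}\big\rangle .\tag{28}$$

Here $Z=\sum_{j\ge0}(r|r|)^jZ_j$, where the $Z_j$ are independent exponential variables of mean one. For equal masses, $\mathcal A=m\Gamma/\pi$ and $K=\Gamma/(\sqrt2\,\lambda m)$. Lévy transport also occurs in dissipative optical lattices [19], where the exponent depends on the parameters. In (28) it is fixed.

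## 5 Conclusions and outlook

We have obtained the long-time motion of the polaron with quantum noise and recoil included. For an impurity of finite size, the detuning $\Delta_c=(d-1)/4m\ell^2$ separates bounded momentum from unlimited acceleration, at any coupling. For a heavy point impurity in one dimension, the terminal velocity of [5] is given by (23) and reverses at the rate (26). At any finite mass the point impurity ultimately performs Lévy motion.

These statements have different ranges of validity. Equations (17) and (18) concern the exact quantum dynamics of the model (1)–(3). Runaway from a slow initial state is proved only in the weak-coupling limit, and it may require a very long time. The line $\Delta=\Delta_c$ is not treated. Sections 4.2–4.4 concern the kinetic equation, with the weak-coupling limit taken first and the point limit second.

In a microcavity, the nonparabolic dispersion and the light cone will cut off the tail (25), and additional friction on the impurity will limit the runaway. Including these effects, and the terms beyond the Fröhlich coupling, is the natural next step.

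## Appendix A: Bound on the memory term

Consider an amplitude ordered along the closed time contour $0\to t\to0$. Let it contain evolution operators whose potential may be displaced by a time-dependent vector, bounded impurity operators $O_i$, and $j$ insertions of spatial derivatives of $X$ at the displaced impurity position. We claim that its modulus is at most $C_j\prod_i\|O_i\|$, uniformly in all times and displacements.

For $j=0$ this follows from unitarity. For $j>0$ we expand one insertion in Fourier modes and apply Wick's theorem to its $X_k$. This is legitimate because the Dyson series converges at all times, Gaussian moments of order $l$ growing only as $C^l\sqrt{l!}$.

The operator $X_k$ pairs either with another insertion or with a vertex of an evolution operator. In both cases the pair is replaced by $\rho_kS_k$, a polynomial in $k$, and unitary factors $e^{\pm ik\cdot x}$. In the second case there is also a factor $\lambda$ and an integral over the time of the vertex. By Sec. 2.2, the resulting integrals over $k$ and time converge absolutely, uniformly in $t$. The remaining amplitudes have fewer insertions, so the claim follows by induction.

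Duhamel's formula gives

$$\nabla_kU_k(t,s)=\frac{i\lambda}{M}\int_s^t du\,(u-s)\,U_k(t,u)\,\nabla X\Big(x-\frac{k(u-s)}{M},u\Big)\,U_k(u,s).$$

Each further derivative either adds an insertion, with weight $O(\tau^2)$, or differentiates an existing one, with weight $O(\tau)$. The claim then gives (13) for $|\alpha|\ge1$. For $\alpha=0$ we integrate $\nabla_kU_k$ along the segment from $0$ to $k$.

To include the position at weak coupling, we replace $A$ by $e^{iq\cdot x/2}A(p)e^{iq\cdot x/2}$, which tests the Fourier transform of the Wigner function. The kinetic energy contributes exactly $i(q\cdot p/M)A$. In the two terms of (8), the phase $\omega\tau$ shifts by $O(|q||k|\tau)$. The accumulated error is at most $C[\lambda^2+\lambda^2t(\lambda+|q|)]$, which vanishes as $\lambda\to0$ with $t\sim\lambda^{-2}$ and $q\sim\lambda^2$.

## Appendix B: Force and diffusion integrals

We set $2m=1$ and $z=-ik$. At $\omega=kv$,

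$$D=z^4+(2\Delta-2\mu+v^2)z^2+2\Gamma vz+R^2=(z^2+sz+\alpha_-)(z^2-sz+\alpha_+),$$

where $\alpha_\pm=\mathcal E\pm\Gamma v/s$. The factorization holds because (21) gives $s^2>0$ and $\Gamma^2v^2/s^2=\mathcal E^2-R^2$. Both $\alpha_\pm$ are positive, since their sum and product are positive.

For real $k$ we have $|D|=|h_4(z)|$, where

$$h_4(z)=(z^2+sz+\alpha_-)(z^2+sz+\alpha_+)=z^4+2sz^3+(s^2+2\mathcal E)z^2+2s\mathcal Ez+R^2$$

has all its zeros in the left half-plane. Closing the contour on the right shows that the principal value of $\int_kz^j/h_4(z)$ is $0$ for $j=1,2$ and $1/2$ for $j=3$.

We multiply numerator and denominator by $h_4(-z)$ and define $J_j=\int_kk^{2j}/|D|^2$. The three identities become

$$J_2=\mathcal EJ_1,\qquad J_3=(s^2+2\mathcal E)J_2-R^2J_1,\qquad2s(J_3-\mathcal EJ_2)=\tfrac12 .$$

Hence $J_1=1/[4s(\mathcal Es^2+\mathcal E^2-R^2)]$. Since $|D|^2$ is even in $k$, Eq. (4) gives

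$$F=-4\lambda^2\Gamma v\,(J_2-\Delta J_1),\qquad\mathcal D=\lambda^2\Gamma\big[J_3+(v^2-2\Delta)J_2+(\Delta^2+\Gamma^2)J_1\big].$$

Substituting and restoring $m$ yields (22).

## Appendix C: Reversal rate

Fix a small $a>0$ such that $v_*$ and the initial velocity lie inside $\mathcal V=\{a\le|v|\le1/a\}$, and fix $0<\zeta\ll a$. For $|v|\le1+1/a$, Eq. (7) gives $w\le C/(1+k^4)$ uniformly in $M\ge m$.

We call a kick hard if $|k|>M^{3/4}$, and soft otherwise. Hard kicks occur at a rate $O(M^{-9/4})$. Soft kicks produce the force $F(v)+o(1)$ and a bounded variance per unit time.

Choose $\theta_0$ so that the flow $dv/d\theta=F(v)$ brings every point of $\mathcal V$ within $\zeta/2$ of $\pm v_*$ by time $\theta_0$. We divide an observation time of order $M^3$ into $O(M^2)$ windows of length $M\theta_0$. Two events have vanishing probability.

1. *In some window, the martingale part of the soft kicks exceeds $\zeta'M$, with $\zeta'>0$ fixed.* A martingale with jumps at most $J$ and predictable variance at most $\sigma^2$ exceeds $z$ in modulus with probability at most $2\exp[-z^2/(2\sigma^2+2Jz/3)]$ [20]. The total probability is thus $O(M^2e^{-M^{1/4}/C})$.
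2. *Two hard kicks occur within $2M\theta_0$ of each other, or one occurs that soon after $t=0$.* The probability is $O(M^3\cdot M\cdot M^{-9/2})=O(M^{-1/2})$.

Exclude these events, and stop the process if a hard kick lands outside $\mathcal V$. For small $\zeta'$, Gronwall's inequality shows that between hard kicks the velocity follows the flow within $\zeta/2$ over each interval of length $M\theta_0$. Its sign therefore changes only at hard kicks. Each hard kick starts within $2\zeta$ of $\pm v_*$, and the fraction of time spent outside these neighbourhoods tends to zero.

From such a velocity $v$, Eq. (25) gives the rate $[1+o(1)]\,bM^{-3}(v-v')^{-4}dv'$ for landing at a distant $v'$. The rate of landing outside $\mathcal V$ is thus $O(a)\nu$. The rate of landing with the opposite sign is $\nu[1+O(\zeta)+o(1)]$.

We let $M\to\infty$, then $\zeta\to0$, then $a\to0$. The stopping becomes irrelevant, and the integrated reversal rate converges to $\nu t$. A counting process whose integrated rate converges in probability to a deterministic linear function converges to a Poisson process [16]. This proves (26).

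## Appendix D: Point impurity at large momentum

### D.1 Asymptotic generator

Let $k_*=(1-r)p$ and $\bar p=\sqrt{1+p^2}$. Since $\xi_k-\omega=k(k-k_*)/2m_r-(\Delta-\mu)$, Eq. (7) shows that $w$ is bounded above and below by constant multiples of $[1+k^2(k-k_*)^2]^{-1}$. The total rate $\Lambda(p)=\int w\,dk$ is therefore comparable to $1/\bar p$.

For large $|p|$, let $I_0$ and $I_1$ be the intervals of half-width $|k_*|/2$ centred at $0$ and $k_*$. On each, $w\le C/(1+p^2\kappa^2)$, where $\kappa$ is the distance to the centre. Outside both, $w\le C/k^4$.

The rate $w^{(1)}=\lambda^2S^{(1)}/2\pi$ is symmetric about $k_*/2$, and

$$\int w^{(1)}dk=\lambda^2\sqrt{2m_r}\;{\rm Re}\,\big(\Delta-\mu+m_rv^2/2+i\Gamma\big)^{-1/2}=\frac{2\lambda^2M}{|p|}+O(|p|^{-3}).$$

On $I_1$ we have $y_+y_-\ge\Gamma|\xi_k|\ge p^2/C$, so (7) gives $|w-w^{(1)}|\le C/(p^2y_-)$. It follows that $\int_{I_1}w\,dk=\lambda^2M/|p|+O(|p|^{-3}\ln|p|)$.

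We accordingly write

$$L=L_\infty+B,\qquad L_\infty\varphi(p)=\frac{\lambda^2M}{|p|}\big[\varphi(rp)-\varphi(p)\big].$$

Suppose $|\varphi'(p)|\le\beta(|p|)$ with $\beta$ nondecreasing. Replacing $k$ by the centre of its interval on $I_0$ and $I_1$ gives, for large $|p|$,

$$|B\varphi(p)|\le C\beta(4|p|)\frac{\ln|p|}{p^2}+C\int_{|k|>|k_*|/2}\frac{\beta(|p|+|k|)}{|k|^3}\,dk .\tag{29}$$

In particular, let $\varphi(0)=0$, $|\varphi'(z)|\le C\min(|z|^3,|z|)$ and $\varphi_P(p)=\varphi(p/P)$. Then

$$P^3|B\varphi_P(p)|\le C\ln(2+|p|),\qquad\lim_{P\to\infty}P^3B\varphi_P(p)=b\int\frac{\varphi(z)}{z^4}\,dz\quad(p\ne0).\tag{30}$$

The bound follows from (29) at large $|p|$, and from $w\le C/(1+k^4)$ at bounded $|p|$. For the limit, we substitute $k=p-Pz$ and use (25) with dominated convergence.

### D.2 Steady state and tail

For $V=\bar p^{\,\alpha}$ with $0<\alpha<3$, Eq. (29) gives $LV\simeq-\lambda^2M(1-|r|^\alpha)|p|^{\alpha-1}$ at large $|p|$. The chain of successive jumps has the transition operator $\Pi=1+\Lambda^{-1}L$. It therefore satisfies $\Pi V\le\theta V+C$ with $\theta<1$, and its transition density is positive and continuous.

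Under these conditions, Harris' theorem [21] gives a unique invariant law with $V$ integrable. It also shows that $\Pi^jh$ converges geometrically to the mean of $h$, in the norm $\sup|h|/V$.

Dividing the invariant density by $\Lambda$ and normalizing gives the steady state $f$. It is even by uniqueness, and its moments of order below two are finite. The continuous-time process is positive Harris recurrent, and at every positive time its transition law has an everywhere positive density component. It thus converges to $f$ in total variation [22].

Now take $\varphi$ smooth and even, equal to zero near the origin and to one at large argument. Define $\mathcal N(P)=\int f\varphi_P\,dp/|p|$. Stationarity gives $\int fL\varphi_P\,dp=0$, and with (30) this becomes

$$\lambda^2M\big[\mathcal N(P)-\mathcal N(P/|r|)\big]=P^{-3}\Big[b\int\frac{\varphi(z)}{z^4}\,dz+o(1)\Big].$$

For $r=0$ the second term on the left is absent. Summing over the scales $P/|r|^j$ gives $P^3\mathcal N(P)\to\mathcal A\int\varphi(z)z^{-4}dz$.

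Approximating a step function from both sides yields $\int_{|p|>P}f\,dp/|p|\simeq2\mathcal A/3P^3$. One integration by parts gives (27).

### D.3 Stable law

We use a test function adapted to the fast trajectories, following the moments method for fractional diffusion limits [23]. Define

$$\Phi(z)=\Big\langle\exp\frac{iz|z|Z}{\lambda^2M^2}\Big\rangle=\prod_{j\ge0}\Big[1-\frac{i(r|r|)^jz|z|}{\lambda^2M^2}\Big]^{-1}.$$

For $q>0$ and $P=q^{-1/2}$, the product form shows that $(L_\infty+iqv)\Phi_P=0$.

We write $\Phi=1+i\chi+\Psi$, with $\chi(z)=z|z|\langle Z\rangle/\lambda^2M^2$. Since $Z$ has a second moment, $\Psi$ satisfies the hypotheses of (30). Its imaginary part is odd, and $\int_{\mathbb R}(1-\cos az^2)z^{-4}dz=\frac23\sqrt{2\pi}\,|a|^{3/2}$. Therefore $b\int\Psi z^{-4}dz=-K$, with $K$ as in (28).

By (29), $B\chi$ is odd and of order $\ln|p|/|p|$ at large $|p|$. Thus $B\chi/\Lambda$ has zero mean under the invariant law of $\Pi$ and is bounded by $C\bar p^{\,1/2}$. Harris' theorem shows that $\chi_1=\sum_{j\ge0}\Pi^j(B\chi/\Lambda)$ converges. It satisfies $L\chi_1=-B\chi$ and $|\chi_1|\le C\bar p^{\,1/2}$.

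For $u_q=\Phi_P+iq\chi_1$ we obtain

$$(L+iqv)u_q=B\Psi_P-q^2v\chi_1=q^{3/2}\big[-K+e_q(p)\big].$$

By (30) and the finite moment of order $3/2$, we have $e_q\to0$ and $u_q\to1$ in $L^1(f)$ as $q\to0$.

Start the process from $f$ and $x=0$. Integrating the time derivative of $\langle e^{iqx(t)}u_q(p(t))\rangle$ gives

$$\langle e^{iqx(t)}\rangle=1-Kq^{3/2}\int_0^t\langle e^{iqx(t')}\rangle\,dt'+o(1),$$

uniformly for bounded $q^{3/2}t$. Gronwall's inequality yields (28), and $q<0$ follows by complex conjugation. For any other initial state we use convergence to $f$ in total variation, since the displacement over a fixed initial time vanishes on the scale $t^{2/3}$.
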